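\documentclass[a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Tan}{\mathsf{Tan}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\catE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
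\newcommand{\calN}{\mathcal{N}}
\newcommand{\cupp}{\mathsf{cup}}
\newcommand{\capp}{\mathsf{cap}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\title[Finite skein theories for the Links--Gould invariants]{Finite skein theories for the Links--Gould invariants of all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all $m,n\geq 1$ the Links--Gould invariant $\LG^{m,n}$ is determined by finitely many skein relations between oriented tangles. The same holds for the link invariant of every generic typical representation $Y$ of $U_q(\gl_{m|n})$. We deduce this from a first and a second fundamental theorem: the Reshetikhin--Turaev functor attached to $Y$ is full, and its kernel is a finitely generated monoidal ideal. As a consequence, the non-semisimple tensor category generated by $Y$ has a finite presentation with one kind of strand and no vertices.
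\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Conway \cite{Con70} showed that the Alexander polynomial of any link can be computed from one linear relation between tangles. The Jones, HOMFLY-PT and Kauffman polynomials can be defined in the same way. Reshetikhin and Turaev \cite{RT90} then attached a link invariant to each representation of a quantum group. Their construction provides infinitely many skein relations, but it does not say whether finitely many of them are enough to evaluate every link. Following Kuperberg \cite{Kup96}, one usually enlarges the class of diagrams and looks for relations between trivalent graphs; see for example \cite{CKM14,BER26} and, for superalgebras, \cite{Gra16,QS19}.

A much studied test case is the two-variable polynomial of Links and Gould \cite{LG92}, which comes from a family of four-dimensional representations of $U_q(\gl_{2|1})$. Its first skein relations were found by De Wit, Kauffman and Links \cite{DKL99} and by Ishii \cite{Ish04}, who used them to evaluate algebraic links. Marin and Wagner \cite{MW13} recovered the invariant from a Markov trace on a cubic quotient of the braid group algebras. Building on this, Garoufalidis, Harper, Kashaev, Kohli, Song and Tahar \cite{GHKKST25} gave braid relations which evaluate all links. Very recently, Garoufalidis and Yu \cite{GY26} developed a skein theory of webs for the same representations.

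The Alexander and Links--Gould polynomials are the first members $\LG^{1,1}$ and $\LG^{2,1}$ of a family $\LG^{m,n}$ \cite{DW01}, defined by the typical representations of $U_q(\gl_{m|n})$ of dimension $2^{mn}$. Arbitrary typical representations give further two-variable invariants \cite{GP10}. It is natural to ask whether all of these have a finite skein theory. As far as we know, the question has been open whenever $m,n\geq2$.

There are two obstacles. First, braids are not enough. In small rank they generate the centralizer algebras, as they do for the strongly multiplicity free modules of \cite{LZ06}. In large rank this fails already on two strands (remark~\ref{rem:braids}), so that one has to work with cups, caps and closed components. Second, once both orientations are present the representations are no longer semisimple. They involve blocks of atypicality $\min(m,n)$, where one cannot compute by decomposing into simple summands.

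\emph{In this paper} we answer the question for all $m$ and $n$, and for all generic typical representations.

\subsection*{Two fundamental theorems}

We work over $\kk=\C(q,t)$. Let $Y$ be a Kac module of $U_q(\gl_{m|n})$ whose highest weight $\lambda$ is the sum of an arbitrary dominant integral weight and of $\alpha(\epsilon_1+\dotsb+\epsilon_m)$, where $t=q^\alpha$. We call such a module \emph{generic typical}. Let $\Tan$ be the linear category of oriented tangles, and let $\calF_Y$ be the Reshetikhin--Turaev functor which colors every strand by $Y$.

\begin{maintheorem}[See theorems~\ref{thm:full} and~\ref{thm:kernel}]
The functor $\calF_Y$ is full, and its kernel is finitely generated as a monoidal ideal of $\Tan$.
\end{maintheorem}

By adding cokernels one recovers from this finite presentation all finite-dimensional modules whose weights lie in $\Z\lambda$ plus the root lattice, including the atypical ones (corollary~\ref{cor:abelian}).

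Both statements are proved by comparing $Y$ with the vector representation $V$, whose intertwiners are given by the Hecke algebra. For fullness, we first write every intertwiner as a combination of tangles with additional closed components colored by $V$. We then replace these components, one at a time, by satellites colored by $Y$.

For the kernel, the idea is that $Y\otimes Y^*$ is a summand of a sum of powers of $V\otimes V^*$, so that a pair of opposite $Y$--strands ought to obey HOMFLY-PT skein theory. However, $V\otimes V^*$ is in general not a summand of any tensor product of copies of $Y$ and $Y^*$. We construct it as a formal cokernel, in a category in which even the monoidal unit has to be rebuilt. Only finitely many identities are needed to carry out HOMFLY-PT calculus there, and each of them costs finitely many skein relations.

\subsection*{Link invariants}

Let $J_Y$ be the invariant of non-empty oriented links obtained from $\calF_Y$ by cutting one strand. If $\dim Y=2^{mn}$ then $J_Y$ is $\LG^{m,n}$, up to a change of variables.

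\begin{maintheorem}[See theorem~\ref{thm:skein} and corollary~\ref{cor:unique}]
There are a non-zero polynomial $f\in\C[q,t]$ and a finite set $S$ of skein relations with coefficients in $\C[q,t,f^{-1}]$ such that $J_Y$ is the only link invariant which satisfies $S$ and takes the value $1$ on the unknot. This remains true under every specialization of $q$ and $t$ at which $f$ does not vanish.
\end{maintheorem}

In particular, one denominator suffices for all links, however many strands they need. We point out that the set $S$ is obtained by solving finitely many linear problems. We do not write it down, and we do not try to minimize the number of strands involved.

\subsection*{Structure of the paper}

Section~\ref{sec:tangles} contains the facts about tangles that we need, and section~\ref{sec:superalgebra} those about $U_q(\gl_{m|n})$. We prove fullness in section~\ref{sec:full} and finite generation of the kernel in section~\ref{sec:kernel}. In section~\ref{sec:links} we pass to link invariants.

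\section{Oriented tangles}
\label{sec:tangles}

\subsection{Skein relations}

Let $\kk=\C(q,t)$, and let $\Tan$ be the $\kk$--linear monoidal category of oriented unframed tangles in $\R^2\times[0,1]$, read from bottom to top. Its objects are words in $\up$ and $\dn$, and its unit is the empty word $\varnothing$.

\begin{definition}
A \emph{skein relation} is a linear combination of tangles with the same non-empty set of endpoints. For a set $S$ of skein relations, $\Tan_S$ is the quotient of $\Tan$ by the monoidal ideal generated by $S$.
\end{definition}

Set $Z=\up\dn$. Bending an endpoint and composing with a braid are invertible operations which preserve every monoidal ideal. They identify each non-zero morphism space of $\Tan$ with $\Hom(\varnothing,Z^{\otimes r})$ for some $r\geq0$.

\subsection{Tangles with two rows of endpoints}

We place the endpoints of the $i$--th factor of $Z^{\otimes r}$ at $(i,0)$ and $(i,1)$ in $\R^2$. Thus the upward ends form a \emph{front row} and the downward ends form a \emph{back row}. The usual picture is recovered by sliding $(i,1)$ to $(i+\frac12,0)$ along a segment.

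Let $\cupp\colon\varnothing\to Z$ and $\capp\colon Z\to\varnothing$ be the trivial arcs. Let $\sigma\in\End(Z^{\otimes2})$ be the half twist of the two front strands in which the strand starting at $(2,0)$ passes on the side facing the back row; the back strands are vertical. Let $\tau$ be the half twist of the back strands obtained by reflecting $\sigma$, apart from orientations, in the plane halfway between the rows. We write $\sigma_i$ and $\tau_i$ for these tangles placed on the factors $i$ and $i+1$ of $Z^{\otimes r}$.

\begin{lemma}
\label{lem:two-rows}
The $\sigma_i$ satisfy the braid relations, and
\begin{subequations}
\label{eq:rows}
\begin{gather}
\sigma_i\tau_j=\tau_j\sigma_i\qquad\text{for all }i,j,\label{eq:commute}\\
\sigma\tau(\id\otimes\cupp)=\cupp\otimes\id,\qquad (\capp\otimes\id)\sigma\tau=\id\otimes\capp,\label{eq:slide}\\
(\id\otimes\capp)\sigma(\id\otimes\cupp)=\id_Z.\label{eq:curl}
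\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
The braid relations and \eqref{eq:commute} are clear, and \eqref{eq:curl} removes a curl. In $\sigma\tau$ the second pair of points passes between the two points of the first pair. The segment joining the second pair never meets the first pair, so a cup or a cap can be slid along it. This gives \eqref{eq:slide}.
\end{proof}

Swinging the back row around the right end of the front row, as if opening a book, defines a braid $w_r\colon Z^{\otimes r}\to\up^r\dn^r$. It has the following properties:
\begin{equation}
\label{eq:book}
\parbox{0.8\textwidth}{$w_r\circ\cupp^{\otimes r}$ consists of $r$ nested cups, $\capp^{\otimes r}\circ w_r^{-1}$ consists of $r$ nested caps, and $w_r\sigma_iw_r^{-1}$ is a crossing of the upward strands $i$ and $i+1$.}
\end{equation}
We will use the following form of Alexander's theorem \cite{Ale23}.

\begin{lemma}
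\label{lem:alexander}
Every tangle $\varnothing\to Z^{\otimes r}$ is of the form
\begin{equation}
\label{eq:alexander}
(\id^{\otimes r}\otimes\capp^{\otimes s})\circ\beta\circ\cupp^{\otimes(r+s)}
\end{equation}
for some $s\geq0$ and some word $\beta$ in the $\sigma_i^{\pm1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:book}, the tangle is obtained by putting a tangle $T\colon\up^r\to\up^r$ on the front row above $\cupp^{\otimes r}$. In this description, applying $\capp$ to the last factor closes the last strand of $T$. So it is enough to write $T$ as a partial closure of a braid. Subdivide the downward arcs of a diagram of $T$ into pieces which contain only overcrossings or only undercrossings. Pull each piece over or under the diagram, so that it descends only at the far right, nested around the pieces pulled before. The result is a partially closed braid.
\end{proof}

\begin{lemma}
\label{lem:finger}
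Let $X$ be a non-empty word. Then $\capp\otimes\id_X$ and $\id_X\otimes\capp$ have right inverses in $\Tan$. Moreover, if $T\colon\varnothing\to X$ satisfies $T\circ\capp=0$ in $\Tan_S$, then $T=0$ in $\Tan_S$.
\end{lemma}

\begin{proof}
For a right inverse, pull a finger out of one strand of $\id_X$ and remove the cap at its tip. For the second claim, note that $T\circ\capp=\capp\otimes T$. Bend the endpoints of $T$ down to get $T'\colon X^*\to\varnothing$. Then $T'\circ(\capp\otimes\id_{X^*})=0$, so $T'=0$.
\end{proof}

\section{Typical representations of \texorpdfstring{$U_q(\gl_{m|n})$}{Uq(gl(m|n))}}
\label{sec:superalgebra}

Fix $m,n\geq1$. The material of this section is standard. We refer to \cite{KT91,Yam94} for the $R$--matrix, to \cite{Zha93} for Kac modules, and to \cite{GP10} for their use in knot theory.

\subsection{Weights}

Let $\sfP=\bigoplus_{i=1}^{m+n}\Z\epsilon_i$, with the form $(\epsilon_i,\epsilon_j)=\delta_{ij}$ for $i\leq m$ and $(\epsilon_i,\epsilon_j)=-\delta_{ij}$ for $i>m$. Let $\sfQ\subset\sfP$ be the root lattice. Let $2\rho\in\sfQ$ be the sum of the even positive roots minus the sum of the odd ones. For $\mu\in\sfP$ set $|\mu|=\mu_1+\dotsb+\mu_m$.

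Our weights lie in $\Lambda=\Z\omega\oplus\sfP$. We write them as $\nu=a\omega+\bar\nu$, and we call $a$ the \emph{degree} of $\nu$. Define
\begin{equation}
\label{eq:bicharacter}
\langle a\omega+\bar\nu,\,b\omega+\bar\mu\rangle=q^{(\bar\nu,\bar\mu)}\,t^{a|\bar\mu|+b|\bar\nu|}.
\end{equation}
Let $\Rep$ be the category of finite-dimensional $\Lambda$--graded $U_q(\gl_{m|n})$--modules over $\kk$ in which the Cartan element attached to $\mu\in\sfP$ acts on the weight space of $\nu$ by $\langle\mu,\nu\rangle$. This weight space is given the parity $p(\nu)=\sum_{j>m}\bar\nu_j \bmod 2$.

To compare with the references, embed $\kk$ into $\C((h))$ by $q=e^h$ and $t=e^{\alpha h}$ with $\alpha$ irrational, and put $\omega=\alpha(\epsilon_1+\dotsb+\epsilon_m)$. In \eqref{eq:bicharacter} we have dropped the factor $q^{abm\alpha^2}$. This only rescales the braiding and the twist by constants which depend on the degrees.

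\subsection{Kac modules}

A weight $\nu$ is \emph{dominant} if $\bar\nu$ is dominant for $\gl_m\oplus\gl_n$. Let $\Lambda_a^+$ be the set of dominant weights of degree $a$, and let $\chi_{\bar\nu}$ be the irreducible character of $\gl_m\oplus\gl_n$ of highest weight $\bar\nu$. The Kac module $K(\nu)$ is the universal finite-dimensional highest weight module of highest weight $\nu$. Its character is
\begin{equation}
\label{eq:kac}
\ch K(\nu)=e^{a\omega}\chi_{\bar\nu}\,D,\qquad D=\prod_{i\leq m<j}(1+e^{\epsilon_j-\epsilon_i}).
\end{equation}
If $V=V_0\oplus V_1$ is the vector representation, then $D$ is the character of the exterior algebra of $V_0^*\otimes V_1$.

The module $K(\nu)$ is absolutely simple if $\langle2\nu+2\rho,\beta\rangle\neq1$ for all odd roots $\beta$ \cite{Zha93}. This always holds when $a\neq0$.

\begin{lemma}
\label{lem:semisimple}
A module of degree $a\neq0$ is a direct sum of Kac modules. Its tensor product with any object of $\Rep$ is projective.
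\end{lemma}

\begin{proof}
The simple modules of degree $a$ are the $K(\nu)$ with $\nu\in\Lambda^+_a$. Consider an extension $0\to K(\mu)\to M\to K(\nu)\to0$. Unless $\nu<\mu$, a lift of the highest weight vector of $K(\nu)$ is singular, and it splits the extension. If $\nu<\mu$, apply the contravariant duality which exchanges $E_i$ and $F_i$. It preserves characters, hence simple modules, and so the extension splits again. Since $\Rep$ is the direct sum of its components of fixed degree, all modules of degree $a$ are projective. The last claim follows by adjunction.
\end{proof}

\subsection{Ribbon structure}

The category $\Rep$ is ribbon. Its braiding $c$ is the super flip composed with $\Theta\Pi$. Here $\Pi$ acts on a tensor product of vectors of weights $\mu$ and $\nu$ by $\langle\mu,\nu\rangle$, and $\Theta=1+\sum_{\beta>0}\Theta_\beta$ with $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$. For the $i$--th simple root, $\Theta_\beta$ is a non-zero multiple of $E_i\otimes F_i$.

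On $K(\nu)$ the twist acts by $\langle\nu,\nu+2\rho\rangle$. A suitably oriented loop colored by $M$ which encircles a strand colored by $K(\nu)$ acts by
\begin{equation}
\label{eq:loop-general}
\sum_{\mu}(-1)^{p(\mu)}\dim M_\mu\,\langle2\nu+2\rho,\mu\rangle .
\end{equation}
Indeed, on a highest weight vector only the factor $\Pi^2$ of the double braiding contributes to the partial trace.

Let $C$ be an absolutely simple module, with twist $\theta_C\in\kk$. We multiply the Reshetikhin--Turaev invariant of a diagram colored by $C$ by $\theta_C^{-w}$, where $w$ is the writhe. This gives a monoidal functor
\[
\calF_C\colon\Tan\longrightarrow\Rep,\qquad \up\longmapsto C,\quad\dn\longmapsto C^*.
\]
\emph{From now on we fix $\lambda\in\Lambda^+_1$}, and we set
\[
Y=K(\lambda),\qquad Z_Y=Y\otimes Y^*=\calF_Y(Z),\qquad A=V\otimes V^*=\calF_V(Z).
\]
By lemma~\ref{lem:semisimple}, $\calF_Y$ sends every non-empty word to a projective module.

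\subsection{The vector representation}

Under $\calF_V$ a crossing satisfies a quadratic relation. The quotient of the group algebra of the braid group on $r$ strands by this relation is the Hecke algebra $\calH_r$, with rescaled generators. Recall that
\begin{equation}
\label{eq:hecke}
\calH_r=\calH_{r-1}+\calH_{r-1}\sigma_{r-1}\calH_{r-1}\qquad(r\geq2).
\end{equation}

\begin{prop}[\cite{Mit06}]
\label{prop:schur-weyl}
The map $\calH_r\to\End_{\Rep}(V^{\otimes r})$ is surjective. Its kernel is the sum of the blocks of those partitions which contain the rectangle with $m+1$ rows and $n+1$ columns.
\end{prop}

Let $r_0=(m+1)(n+1)$, and let $y\in\calH_{r_0}$ be the central idempotent of this rectangle. By the branching rule, the kernel is zero for $r<r_0$, and it is the two-sided ideal generated by $y$ for $r\geq r_0$.

\section{Tangles span all intertwiners}
\label{sec:full}

In this section it is convenient to use framed tangles and the unnormalized Reshetikhin--Turaev functor. This changes the value of each diagram by a non-zero scalar, so it does not affect linear spans.

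\subsection{Comparing \texorpdfstring{$Y$ and $V$}{Y and V}}

Let $M=c_{Y,V}\circ c_{V,Y}\in\End(V\otimes Y)$. Iterating the map $(\ev\otimes\id)(\id\otimes M)\colon V^*\otimes V\otimes Y\to Y$ and bending the $Y$--strand, we get morphisms
\[
\pi_j\colon(V^*\otimes V)^{\otimes j}\longrightarrow Z_Y\qquad(j\geq0).
\]
Each of them is given by a tangle in which a $Y$--arc is clasped by $j$ arcs colored by $V$. The proof of the next lemma is the usual factorization of the monodromy matrix, cf.\ \cite{RS88}.

\begin{lemma}
\label{lem:monodromy}
For $k$ large, the map $\bigoplus_{j\leq k}(V^*\otimes V)^{\otimes j}\to Z_Y$ with components $\pi_j$ is a split surjection. In particular, $Z_Y$ is a direct summand of $\bigoplus_{j\leq k}A^{\otimes j}$.
\end{lemma}

\begin{proof}
Using the standard basis of $V$, write $M$ as a square matrix with entries in $\End_\kk(Y)=Z_Y$. The image of $\pi_j$ is spanned by the products of $j$ entries. Since $Z_Y$ is projective, it is enough to show that the unital algebra $B$ generated by the entries is all of $\End_\kk(Y)$.

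We have $M=\Theta_{21}\cdot\Pi^2\cdot(\Pi^{-1}\Theta\Pi)$. The three factors are lower unitriangular, invertible diagonal and upper unitriangular, respectively. Gaussian elimination expresses their entries through those of $M$ by sums, products and inverses. Since $B$ is finite-dimensional, these entries lie in $B$.

The diagonal entries act on the weight space $Y_\nu$ by the scalars $\langle2\epsilon_i,\nu\rangle$, which separate the weights. So $B$ contains the projections onto the weight spaces. The entries next to the diagonal in the other two factors are the operators $E_i$ and $F_i$, multiplied by invertible operators which are scalar on each weight space. Hence $B$ contains the image of $U_q(\gl_{m|n})$, and we conclude by Burnside's theorem.
\end{proof}

In the other direction we have:

\begin{lemma}
\label{lem:resolution}
Every module with weights in $\Z\lambda+\sfQ$ is a quotient of a finite direct sum of modules $\calF_Y(X)$, where $X$ runs over non-empty words.
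\end{lemma}

\begin{proof}
We may assume that the module $N$ is concentrated in one degree. Choose a non-empty word $X$ such that $\calF_Y(X)\otimes N$ has degree $1$. Its weights then lie in $\lambda+\sfQ$. As $N$ is a quotient of $\calF_Y(X^*)\otimes\calF_Y(X)\otimes N$, lemma~\ref{lem:semisimple} reduces us to showing that each $K(\nu)$ with $\nu\in\lambda+\sfQ$ occurs in some $Y\otimes Z_Y^{\otimes j}$. By \eqref{eq:kac}, this means that $\chi_{\bar\nu}$ occurs in $\chi_{\bar\lambda}(\ch Z_Y)^j$.

Now $\ch Z_Y$ is the character of a self-dual representation of $(GL_m\times GL_n)/\C^\times$. It contains $V_0^*\otimes V_1$, so it is faithful. Hence its powers contain every irreducible character of this group, and in particular a constituent of $\chi_{\bar\lambda}^*\chi_{\bar\nu}$.
\end{proof}

\subsection{Isolated weights}

Let $a\neq0$ and $\nu\in\Lambda^+_a$. Set
\[
\xi_i=(2\bar\nu+2\rho,\epsilon_i),\qquad s(\nu)=\xi_1+\dotsb+\xi_m,\qquad
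x_i=\begin{cases}t^{2a}q^{\xi_i}&\text{if }i\leq m,\\ q^{\xi_i}&\text{if }i>m.\end{cases}
\]
The integers $\xi_i$ satisfy $\xi_1>\dotsb>\xi_m$ and $\xi_{m+1}<\dotsb<\xi_{m+n}$. We refer to these two sequences as the two \emph{blocks}, and we write $x(\nu)=(x_1,\dotsc,x_{m+n})$. For $\kappa\in\Lambda^+_b$, formulas \eqref{eq:kac} and \eqref{eq:loop-general} show that a $K(\kappa)$--loop acts on $K(\nu)$ by
\begin{equation}
\label{eq:loop}
\ell_\kappa(\nu)=(-1)^{p(\kappa)}\,t^{b\,s(\nu)}\,\chi_{\bar\kappa}(x(\nu))\prod_{i\leq m<j}\big(1-t^{-2a}q^{\xi_j-\xi_i}\big).
\end{equation}
Here $\chi_{\bar\kappa}(x(\nu))$ is $t^{2a|\bar\kappa|}$ times a non-empty sum of powers of $q$. Hence $\ell_\kappa(\nu)\neq0$. Moreover, if $\kappa$ and $a$ are fixed and $b\neq0$, then the Laurent polynomial $\ell_\kappa(\nu)$ determines both $s(\nu)$ and the multiset
\[
\Delta(\nu)=\{\xi_i-\xi_j\mid i\leq m<j\}.
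\]
The first is read off from an extreme power of $t$, and the second from the product. The twist on $K(\nu)$ determines
\[
\operatorname{cas}(\nu)=\sum_{i\leq m}\xi_i^2-\sum_{j>m}\xi_j^2 .
\]

\begin{definition}
A weight $\nu\in\Lambda^+_a$ is \emph{isolated} if no other element of $\Lambda^+_a$ has the same values of $s$, $\Delta$ and $\operatorname{cas}$.
\end{definition}

\begin{lemma}
\label{lem:isolated}
There is a non-zero polynomial $\Gamma(\xi_1,\dotsc,\xi_{m+n})$, unchanged when a constant is added to either block, such that $\nu$ is isolated whenever $\Gamma(\xi)\neq0$.
\end{lemma}

\begin{proof}
Consider the $m\times n$ grid of cells $c=(i,j)$ with $i\leq m<j$, and put $\delta_c=\xi_i-\xi_j$. Let $\Gamma$ be the product of all linear forms $\delta_{c_1}+\delta_{c_2}-\delta_{c_3}-\delta_{c_4}$ which are not identically zero. If $m=n\geq2$, multiply it also by the difference of the variances of the two blocks.

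Suppose that $\Gamma(\xi)\neq0$, and that $\nu'$, with coordinates $\xi'$, has the same values of $s$, $\Delta$ and $\operatorname{cas}$. Summing the elements of $\Delta$ shows that each block of $\xi'$ has the same sum as the corresponding block of $\xi$. If $m=1$ or $n=1$ this and $\Delta$ already give $\xi'=\xi$. So let $m,n\geq2$, and choose a permutation $g$ of the grid with $\delta'_c=\delta_{g(c)}$.

Let $c_1,c_2$ be cells in different rows and columns, and let $c_3,c_4$ be the other corners of the rectangle that they span. Then $\delta_{g(c_1)}+\delta_{g(c_2)}=\delta_{g(c_3)}+\delta_{g(c_4)}$. Since $\Gamma(\xi)\neq0$, the pairs $\{g(c_1),g(c_2)\}$ and $\{g(c_3),g(c_4)\}$ occupy the same rows and the same columns, counted with multiplicity. These pairs are disjoint, so $g(c_1)$ and $g(c_2)$ lie in different rows and columns. By counting, $g$ also preserves the relation of sharing a row or a column. The maximal sets of pairwise related cells are the rows and the columns. Hence either $g$ permutes the rows and permutes the columns, or $m=n$ and $g$ exchanges rows with columns.

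In the second case the blocks of $\xi'$ are translates of the negatives of the opposite blocks of $\xi$, so the two variances are exchanged. As the block sums and $\operatorname{cas}$ agree, the two variances must be equal, contrary to $\Gamma(\xi)\neq0$. In the first case each block of $\xi'$ is a translate of the corresponding block of $\xi$ with the same sum. So $\nu'=\nu$.
\end{proof}

\subsection{Satellite loops}

By a \emph{pattern} we mean a linear combination of framed oriented links in the solid torus, with all components colored by $Y$. Encircling a strand by a pattern gives a natural endomorphism of the identity functor of $\Rep$. For $a\neq0$, let $\calL_a$ be the set of the resulting functions $\Lambda^+_a\to\kk$. It is a unital algebra, since patterns can be stacked.

\begin{prop}
\label{prop:separate}
The algebra $\calL_a$ separates the points of $\Lambda^+_a$. Consequently, on any given module of degree $a\neq0$, a loop colored by $V$ acts in the same way as some pattern.
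\end{prop}

\begin{proof}
Call $\kappa\in\Lambda^+_b$ \emph{available} if $b\geq1$, the weight $\kappa$ is isolated, and $K(\kappa)$ occurs in $Y^{\otimes b}$. In this case the projection of $Y^{\otimes b}$ onto its $K(\kappa)$--isotypic component is a polynomial in the twist and in the $Y$--loop around $Y^{\otimes b}$. So it is a combination of $Y$--colored tangles. Its closure in the solid torus is a pattern which acts by a positive integer multiple of $\ell_\kappa$. Thus $\ell_\kappa\in\calL_a$.

Let $\phi=\sum_\mu\phi_\mu e^\mu\in\C[\sfQ]$ be invariant under $S_m\times S_n$, and let $\Sigma$ be its support together with $0$. We claim that there is a $\kappa$ such that $\kappa+\mu$ is available for all $\mu\in\Sigma$. Let $C_b$ be the set of $\gamma\in\sfQ$ with
\[
0\geq\gamma_1\geq\dotsb\geq\gamma_m,\qquad\gamma_{m+1}\geq\dotsb\geq\gamma_{m+n}\geq0,\qquad k:=\textstyle\sum_{j>m}\gamma_j\leq b-1 .
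\]
For such a $\gamma$ the character $\chi_\gamma$ occurs in $(V_0^*\otimes V_1)^{\otimes k}$, hence in $D^{b-1}$. So $\chi_{b\bar\lambda+\gamma}$ occurs in $\chi_{\bar\lambda}^bD^{b-1}$, that is, $K(b\lambda+\gamma)$ occurs in $Y^{\otimes b}$.

The first two chains of inequalities define a cone with non-empty interior in $\sfQ\otimes\R$. Hence, as $b$ grows, the set of $\gamma$ with $\gamma+\Sigma\subset C_b$ contains arbitrarily large cubes of the lattice $\sfQ$. The product over $\mu\in\Sigma$ of the values of $\Gamma$ at the weights $b\lambda+\gamma+\mu$ is a polynomial in $\gamma$ whose degree is bounded independently of $b$. It is not zero, because $\sfQ$ and $\epsilon_1+\dotsb+\epsilon_m$ together span $\sfP\otimes\R$. So it cannot vanish on a large cube, and the claim follows from lemma~\ref{lem:isolated}.

For such a $\kappa$, the Weyl character formula gives $\chi_{\bar\kappa}\,\phi=\sum_\mu\phi_\mu\chi_{\bar\kappa+\mu}$. By \eqref{eq:loop}, the function $\nu\mapsto\ell_\kappa(\nu)\phi(x(\nu))$ is then a linear combination of the $\ell_{\kappa+\mu}$, and so it lies in $\calL_a$.

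Now suppose that $\calL_a$ does not separate $\nu$ and $\nu'$. Since $\ell_\kappa$ vanishes nowhere, $\phi(x(\nu))=\phi(x(\nu'))$ for all $\phi$ as above. Invariants of a finite group separate its orbits. Hence $x(\nu')=z\,x(\nu)$ for some scalar $z$, up to permutations within the blocks, and $z$ has to be a power of $q$. Since $\ell_\lambda\in\calL_a$ we also have $s(\nu)=s(\nu')$. So $z=1$ and $\nu=\nu'$.

It follows that $\calL_a$ restricts onto the algebra of all functions on any finite subset of $\Lambda_a^+$. Together with lemma~\ref{lem:semisimple}, this gives the last statement.
\end{proof}

We can now prove:

\begin{theorem}
\label{thm:full}
The functor $\calF_Y\colon\Tan\to\Rep$ is full.
\end{theorem}

\begin{proof}
There are no non-zero morphisms between modules of different degrees. So, after bending and braiding, it is enough to consider a morphism $\psi\colon\kk\to Z_Y^{\otimes r}$ with $r\geq1$. By lemma~\ref{lem:monodromy}, $\psi$ is a sum of morphisms $(\pi_{j_1}\otimes\dotsb\otimes\pi_{j_r})\circ\psi'$ with $\psi'\colon\kk\to(V^*\otimes V)^{\otimes(j_1+\dotsb+j_r)}$. By proposition~\ref{prop:schur-weyl} and bending, each $\psi'$ is a combination of $V$--colored tangles. Hence $\psi$ is a combination of tangles whose arcs are colored by $Y$ and whose closed components are colored by $V$.

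We remove the $V$--components. By the quadratic relation, a crossing between two $V$--strands can be switched at the cost of a term with fewer such crossings. So we may assume that every $V$--component is unknotted. We proceed by induction on the number of these components, allowing also closed components colored by $Y$.

Let $C$ be a $V$--component, and let $a$ be its total linking number with the $Y$--colored strands. If $a=0$, move an arc of $C$ next to a $Y$--strand and parallel to it. Since $M$ is invertible, we can write $\id_{V\otimes Y}=\sum_{j\geq1}z_jM^j$ with $z_j\in\kk$. Inserting $M^j$ makes the linking number non-zero and does not change the link formed by the $V$--components. So we may assume that $a\neq0$.

After shrinking a spanning disc of $C$, the component $C$ is a round loop which encircles some parallel strands. The tensor product of their colors has degree $\pm a$. By proposition~\ref{prop:separate}, we can replace $C$ by a pattern. The other $V$--components are unchanged, which completes the induction.
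\end{proof}

\begin{remark}
\label{rem:braids}
Closed components cannot be avoided. Let $m=n$ and $Y=K(\omega)$. By \eqref{eq:kac} and classical skew Howe duality, $Y\otimes Y$ is a sum of $\binom{2m}{m}$ distinct modules $K(2\omega+\gamma)$, where the coordinates of $\gamma$ have absolute value at most $m$. The twist takes only $O(m^5)$ values on them. So for large $m$ the braiding generates a proper subalgebra of $\End_{\Rep}(Y\otimes Y)$.
\end{remark}

\section{Finitely many relations suffice}
\label{sec:kernel}

In this section $S$ always denotes a finite set of skein relations in the kernel of $\calF_Y$. We will enlarge it finitely many times.

\subsection{The category \texorpdfstring{$\catE_S$}{E(S)}}

We first add direct sums and cokernels to $\Tan_S$, following Freyd \cite{Fre66}. An object of the resulting category $\widehat{\Tan}_S$ is a matrix of morphisms $d\colon X_1\to X_0$ between finite formal sums of words, which one should think of as its cokernel. The morphisms are
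\[
\Hom(d,d')=\frac{\{g\colon X_0\to X_0'\mid gd=d'g_1\text{ for some }g_1\}}{\{d'h\mid h\colon X_0\to X_1'\}} .
\]
The tensor product of $d$ and $d'$ is $(X_1\otimes X_0')\oplus(X_0\otimes X_1')\to X_0\otimes X_0'$. This is the category of finitely presented presheaves on $\Tan_S$ with the Day convolution \cite{Day70}. It contains $\Tan_S$ as a full monoidal subcategory, and its tensor product is right exact in each variable. The functor $\calF_Y$ extends to the monoidal functor
\[
\Phi\colon\widehat{\Tan}_S\longrightarrow\Rep,\qquad d\longmapsto\coker\calF_Y(d).
\]

\begin{definition}
Let $\catE_S\subset\widehat{\Tan}_S$ be the full subcategory of those objects $X_1\to X_0$ in which all words are non-empty. Let $I\in\catE_S$ be the object
\[
\id\otimes\capp-\capp\otimes\id\colon Z\otimes Z\longrightarrow Z,
\]
and let $u\colon I\to\varnothing$ be the morphism of $\widehat{\Tan}_S$ given by $\capp$.
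\end{definition}

The subcategory $\catE_S$ is closed under tensor products, but it does not contain $\varnothing$. The object $I$ takes its place. The same device appears in the construction of abelian envelopes \cite{BEO23,Cou21}.

\begin{lemma}
\label{lem:unit}
For $X\in\catE_S$ the morphisms $u\otimes\id_X$ and $\id_X\otimes u$ are isomorphisms. They make $\catE_S$ a monoidal category with unit $I$, and $\Phi\colon\catE_S\to\Rep$ is a monoidal functor.
\end{lemma}

\begin{proof}
By right exactness we may assume that $X$ is a non-empty word. Let $g$ be a right inverse of $\capp\otimes\id_X$, see lemma~\ref{lem:finger}. Then
\[
\big((\id\otimes\capp-\capp\otimes\id)\otimes\id_X\big)\circ(\id_Z\otimes g)=\id_{Z\otimes X}-g\circ(\capp\otimes\id_X).
\]
So the sequence $Z\otimes Z\otimes X\to Z\otimes X\to X\to0$ is split exact, and $u\otimes\id_X$ is an isomorphism. The other side is symmetric. The triangle axiom holds because both of its sides are $\id\otimes u\otimes\id$. Finally, $\calF_Y(\capp)$ is surjective, so the same sequence for $X=\varnothing$ becomes exact under $\calF_Y$. Thus $\Phi(u)$ is an isomorphism.
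\end{proof}

For $S\subset S'$ there is an obvious monoidal functor $\catE_S\to\catE_{S'}$ compatible with $\Phi$. Any finite amount of data can be lifted from $\Rep$ to some $\catE_{S'}$:

\begin{lemma}
\label{lem:lift}
Let $X,X'\in\catE_S$.
\begin{enumerate}[(i)]
\item Every module with weights in $\Z\lambda+\sfQ$ is isomorphic to the image under $\Phi$ of an object of $\catE_S$.
\item Every morphism $\Phi(X)\to\Phi(X')$ is the image of a morphism $X\to X'$, after enlarging $S$.
\item If $g\colon X\to X'$ satisfies $\Phi(g)=0$, then $g=0$ after enlarging $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by applying lemma~\ref{lem:resolution} twice and then theorem~\ref{thm:full}.

Write $X=(d\colon X_1\to X_0)$ and $X'=(d'\colon X_1'\to X_0')$. The modules $\calF_Y(X_0)$ and $\calF_Y(X_1)$ are projective, so the morphism in (ii) lifts to a map of presentations. By theorem~\ref{thm:full} this map comes from matrices $g\colon X_0\to X_0'$ and $g_1\colon X_1\to X_1'$ over $\Tan$. The entries of $gd-d'g_1$ are skein relations in the kernel of $\calF_Y$, and we add them to $S$.

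In (iii), projectivity and fullness give $h\colon X_0\to X_1'$ with $\calF_Y(g-d'h)=0$. We add the entries of $g-d'h$ to $S$.
\end{proof}

\subsection{HOMFLY-PT calculus inside \texorpdfstring{$\catE_S$}{E(S)}}
\label{sec:calculus}

The weights of $A=V\otimes V^*$ lie in $\sfQ$. By lemma~\ref{lem:lift} we can choose an object $\hat A\in\catE_S$, an identification $\Phi(\hat A)=A$, and morphisms
\begin{equation}
\label{eq:generators}
\widehat{\cupp}\colon I\to\hat A,\qquad\widehat{\capp}\colon\hat A\to I,\qquad\hat\sigma^{\pm1},\hat\tau^{\pm1}\in\End(\hat A^{\otimes2})
\end{equation}
which lift the images under $\calF_V$ of $\cupp$, $\capp$, $\sigma^{\pm1}$ and $\tau^{\pm1}$. The following identities hold after applying $\Phi$, by lemma~\ref{lem:two-rows} and proposition~\ref{prop:schur-weyl}:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\hat\sigma^{-1}$ and $\hat\tau^{-1}$ are inverse to $\hat\sigma$ and $\hat\tau$, and $\hat\sigma$ satisfies the quadratic and braid relations of the Hecke algebra;
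\item\label{H2} the relations \eqref{eq:rows}, with hats;
\item\label{H3} $\widehat{\capp}\circ\widehat{\cupp}=(\dim_qV)\,\id_I$;
\item\label{H4} the idempotent $y\in\calH_{r_0}$, written in the $\hat\sigma_i$, vanishes on $\hat A^{\otimes r_0}$.
\end{enumerate}
Morphisms on disjoint tensor factors commute automatically, so these are finitely many identities. We enlarge $S$ so that they hold in $\catE_S$.

By \ref{H1}, the algebra $\calH_r$ acts on $\hat A^{\otimes r}$ through the $\hat\sigma_i$, for every $r$. Set
\[
\calN_r=\{h\circ\widehat{\cupp}^{\otimes r}\mid h\in\calH_r\}\subset\Hom_{\catE_S}(I,\hat A^{\otimes r}),\qquad\calN_0=\kk\,\id_I.
\]
We call a morphism between direct sums of powers of $\hat A$ \emph{elementary} if its components are obtained from \eqref{eq:generators} and identities by tensor products, compositions and linear combinations.

Queffelec and Sartori \cite[section~6]{QS19} showed that the intertwiners of mixed tensor powers of $V$, and the relations between them, are controlled by those of the upward powers. We need a version of this fact which holds in $\catE_S$, where $V$ itself is not available.

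\begin{prop}
\label{prop:calculus}
With $S$ as above:
\begin{enumerate}[(i)]
\item Every morphism $A^{\otimes r}\to A^{\otimes s}$ is the image under $\Phi$ of an elementary morphism.
\item Every elementary morphism $\hat A^{\otimes r}\to\hat A^{\otimes s}$ maps $\calN_r$ into $\calN_s$.
\item The functor $\Phi$ is injective on $\calN_r$ for all $r$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:book}, the space $\Hom(\kk,A^{\otimes r})$ is identified with $\End(V^{\otimes r})$ in such a way that $\Phi(h\circ\widehat{\cupp}^{\otimes r})$ corresponds to the action of $h$. The same holds for $\Hom(A^{\otimes r},\kk)$ and $\Phi(\widehat{\capp}^{\otimes r}\circ h)$. So proposition~\ref{prop:schur-weyl} gives (i) when $r=0$ or $s=0$, and the general case follows since $A$ is self-dual.

If $\Phi(h\circ\widehat{\cupp}^{\otimes r})=0$, then $h$ is zero or lies in the ideal generated by $y$. By \ref{H4} it acts by zero on $\hat A^{\otimes r}$, which proves (iii).

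For (ii) it is enough to consider one of the morphisms \eqref{eq:generators}, tensored with identities. The claim is clear for $\hat\sigma_i^{\pm1}$. Composing the first relation of \eqref{eq:slide} with $\widehat{\cupp}$ shows that $\hat\sigma\hat\tau$ fixes $\widehat{\cupp}^{\otimes2}$. Together with \eqref{eq:commute}, this gives
\[
\hat\tau_i^{\pm1}\,h\,\widehat{\cupp}^{\otimes r}=h\,\hat\tau_i^{\pm1}\,\widehat{\cupp}^{\otimes r}=h\,\hat\sigma_i^{\mp1}\,\widehat{\cupp}^{\otimes r}\in\calN_r .
\]
By \eqref{eq:slide}, a cup or a cap in any position differs from one in the last position by a product of the $(\hat\sigma_i\hat\tau_i)^{\pm1}$. A cup in the last position sends $h\,\widehat{\cupp}^{\otimes r}$ to $h\,\widehat{\cupp}^{\otimes(r+1)}$. For a cap in the last position we use \eqref{eq:hecke}. If $h,h'\in\calH_{r-1}$, then \ref{H3} and \eqref{eq:curl} give
\begin{align*}
(\id\otimes\widehat{\capp})\,h\,\widehat{\cupp}^{\otimes r}&=(\dim_qV)\,h\,\widehat{\cupp}^{\otimes(r-1)},\\
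(\id\otimes\widehat{\capp})\,h\hat\sigma_{r-1}h'\,\widehat{\cupp}^{\otimes r}&=hh'\,\widehat{\cupp}^{\otimes(r-1)} .\qedhere
\end{align*}
\end{proof}

\subsection{The kernel}

We come to the second fundamental theorem.

\begin{theorem}
\label{thm:kernel}
There is a finite set $S$ of skein relations in the kernel of $\calF_Y$ such that every skein relation in the kernel of $\calF_Y$ vanishes in $\Tan_S$. The kernel of $\calF_Y$ is generated by $S$ and the unknot.
\end{theorem}

\begin{proof}
Start with $S$ as in section~\ref{sec:calculus}. In $\catE_S$ we have the object $Z$, the morphisms $\sigma^{\pm1}$, the morphism $\cupp'=\cupp\circ u\colon I\to Z$, and the canonical projection $\capp'\colon Z\to I$, which satisfies $u\circ\capp'=\capp$.

Let $W=\bigoplus_{j\leq k}\hat A^{\otimes j}$, with $k$ as in lemma~\ref{lem:monodromy}. By this lemma and lemma~\ref{lem:lift}, after enlarging $S$ there are morphisms
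\begin{equation}
\label{eq:retract}
\iota\colon Z\to W\quad\text{and}\quad\pi\colon W\to Z\qquad\text{with}\quad\pi\iota=\id_Z .
\end{equation}
By proposition~\ref{prop:calculus}(i), there are elementary morphisms $g_\pm$, $g_\cup$ and $g_\cap$ which have the same images under $\Phi$ as $\iota^{\otimes2}\sigma^{\pm1}\pi^{\otimes2}$, $\iota\circ\cupp'$ and $\capp'\circ\pi$, respectively. We enlarge $S$ one last time, so that in $\catE_S$
\begin{equation}
\label{eq:intertwine}
\iota^{\otimes2}\circ\sigma^{\pm1}=g_\pm\circ\iota^{\otimes2},\qquad\iota\circ\cupp'=g_\cup,\qquad\capp'=g_\cap\circ\iota .
\end{equation}

Let $T\colon\varnothing\to Z^{\otimes r}$ be a tangle with $r\geq1$, and write it as in \eqref{eq:alexander}. Since the unit constraints of $\catE_S$ are given by $u$, we have in $\catE_S$
\[
T\circ u=\big(\id^{\otimes r}\otimes(\capp')^{\otimes s}\big)\circ\beta\circ(\cupp')^{\otimes(r+s)} .
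\]
Let $\beta'$ be obtained from $\beta$ by replacing each $\sigma^{\pm1}$ by $g_\pm$. Then \eqref{eq:intertwine} gives
\begin{equation}
\label{eq:translate}
\iota^{\otimes r}\circ T\circ u=(\id^{\otimes r}\otimes g_\cap^{\otimes s})\circ\beta'\circ g_\cup^{\otimes(r+s)} .
\end{equation}
The right-hand side is elementary. By proposition~\ref{prop:calculus}(ii), applied to $\id_I\in\calN_0$, each of its components $I\to\hat A^{\otimes j}$ lies in $\calN_j$. By linearity, the same is true of $\iota^{\otimes r}\circ T\circ u$ for every linear combination $T$ of tangles.

Now suppose that $\calF_Y(T)=0$. By proposition~\ref{prop:calculus}(iii) we get $\iota^{\otimes r}\circ T\circ u=0$, and by \eqref{eq:retract} we get $T\circ u=0$. By the definition of morphisms in $\widehat{\Tan}_S$, this says that $T\circ\capp=0$ in $\Tan_S$. Lemma~\ref{lem:finger} gives $T=0$ in $\Tan_S$, which proves the first claim.

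It remains to consider $\End(\varnothing)$. A non-empty link is the closure of a tangle $\up\to\up$. By the first claim and Schur's lemma, it is a multiple of the unknot in $\Tan_S$. The unknot lies in the kernel, since a Kac module has quantum dimension zero, while the empty link is sent to $1$.
\end{proof}

\begin{corollary}
\label{cor:abelian}
For $S$ as in theorem~\ref{thm:kernel}, the functor $\Phi$ is a monoidal equivalence between $\catE_S$ and the full subcategory of $\Rep$ consisting of the modules with weights in $\Z\lambda+\sfQ$.
\end{corollary}

\begin{proof}
Enlarging $S$ no longer changes $\Tan_S$. So the three parts of lemma~\ref{lem:lift} say that $\Phi$ is essentially surjective, full and faithful.
\end{proof}

\section{Skein theories for the link invariants}
\label{sec:links}

\subsection{The invariant \texorpdfstring{$J_Y$}{J(Y)}}

Let $L$ be a non-empty oriented link, and cut one of its strands to get a tangle $T\colon\up\to\up$. We define $J_Y(L)\in\kk$ by
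\[
\calF_Y(T)=J_Y(L)\,\id_Y .
\]
It is known that this does not depend on the cut \cite{GP10,GPT09}. We recall the reason, which also covers the case $m=n$. In the language of \cite{GPT09}, one needs $Y$ to be ambidextrous. It is shown there that a simple object $C$ is ambidextrous if the braiding is central in $\End(C\otimes C)$. It is also shown that this property passes to a simple object $C'$ if a $C$--loop around $C'$ and a $C'$--loop around $C$ both act by non-zero scalars. The first statement applies to $C=K(\omega)$, whose tensor square is multiplicity free. The second applies to $C'=Y$ by \eqref{eq:loop}.

For $\lambda=\omega$, the invariant $J_Y$ is $\LG^{m,n}$ \cite{DW01}, up to a change of variables.

We say that a link invariant \emph{satisfies} a skein relation if it vanishes on all linear combinations of links obtained by closing up the relation with a tangle. The invariant $J_Y$ satisfies every skein relation in the kernel of $\calF_Y$. Indeed, all the links in such a combination can be cut at the same endpoint of the relation.

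\subsection{Evaluation with one denominator}

The proof of theorem~\ref{thm:kernel} uses only finitely many elements of $\kk$. This gives a stronger form of its consequence for links.

\begin{theorem}
\label{thm:skein}
Let $S$ be as in the proof of theorem~\ref{thm:kernel}. There is a non-zero $f\in\C[q,t]$ such that, with $R=\C[q,t,f^{-1}]$, the relations in $S$ have coefficients in $R$ and the following holds. For every tangle $T\colon\up\to\up$ with closure $L$ we have $J_Y(L)\in R$, and
\[
T=J_Y(L)\,\id_\up
\]
in the quotient of the $R$--linear tangle category by the ideal generated by $S$.
\end{theorem}

\begin{proof}
Let $\pi_{(j)}\colon\hat A^{\otimes j}\to Z$ for $j\leq k$ be the components of the morphism $\pi$ from \eqref{eq:retract}. Let $h_w$, for $w$ a permutation of $j$ letters, be the standard basis of $\calH_j$. The space $\Hom(\kk,Z_Y)$ is spanned by $\calF_Y(\cupp)$. So by corollary~\ref{cor:abelian} there are scalars $z_{j,w}\in\kk$ with
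\begin{equation}
\label{eq:last}
\pi_{(j)}\circ h_w\circ\widehat{\cupp}^{\otimes j}=z_{j,w}\,\cupp'\qquad\text{in }\catE_S .
\end{equation}

Consider the set $S$, the object $\hat A$, the morphisms \eqref{eq:generators} and \eqref{eq:retract}, the expressions of $g_\pm$, $g_\cup$ and $g_\cap$ as elementary morphisms, and the identities \ref{H1}--\ref{H3}, \eqref{eq:retract}, \eqref{eq:intertwine} and \eqref{eq:last}. Each of these is specified, or verified, by finitely many linear combinations of tangles. Choose $f$ such that $R$ contains $q^{-1}$ and all the coefficients which occur.

The construction of $\catE_S$, lemmas~\ref{lem:finger} and~\ref{lem:unit}, the decomposition \eqref{eq:hecke} and the proof of proposition~\ref{prop:calculus}(ii) are all valid over $R$. Regard $T$ as a tangle $\varnothing\to Z$. By \eqref{eq:translate}, the components of $\iota\circ T\circ u$ are $R$--linear combinations of the morphisms $h_w\circ\widehat{\cupp}^{\otimes j}$ with $j\leq k$. Applying $\pi$ and \eqref{eq:last}, we get $T\circ u=z\,\cupp\circ u$ for some $z\in R$. By lemma~\ref{lem:finger}, $T=z\,\cupp$ modulo $S$. Applying $\calF_Y$ shows that $z=J_Y(L)$.
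\end{proof}

Closing up the tangle $T$, we obtain the characterization announced in the introduction.

\begin{corollary}
\label{cor:unique}
Let $R'$ be a commutative $R$--algebra, for example $\kk$, or $\C$ with $q$ and $t$ specialized to a point at which $f\neq0$. Then the image of $J_Y$ is the only $R'$--valued invariant of non-empty oriented links which satisfies the finitely many relations in $S$ and takes the value $1$ on the unknot. In particular, $\LG^{m,n}$ is determined by finitely many skein relations for all $m,n\geq1$.
\end{corollary}

\end{document}
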